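\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\sign}{sign}

\title{From Self-Coupling to Convergence and Power-Law Relaxation in Asymmetric Recurrent Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how a random asymmetric network of $N$ binary neurons with self-coupling $J_D$ reaches its fixed points. We first prove that, when $J_D$ exceeds an absolute constant, every initial configuration relaxes to an exact fixed point after $O(N)$ flips, whatever the order of the updates. We then show that the parallel dynamics is nevertheless slow. For every sufficiently large $J_D$, the fraction of neurons flipping per step, averaged between times $t$ and $2t$, is $t^{-2+o(1)}$. This holds in the thermodynamic limit for binary couplings, and up to times polynomial in $N$ for Gaussian couplings. In the Gaussian case the convergence time therefore lies between $N^a$ and $N$, for an absolute constant $a>0$.
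\end{abstract}

\section{Introduction}

The convergence of the Hopfield model \cite{hop} rests on an energy function, which is lost when the couplings are asymmetric \cite{par86}. Random asymmetric networks are typically chaotic \cite{scs}, and for binary neurons their cycles are predicted to be exponentially long \cite{bp}. A self-coupling $J_D$ makes the neurons bistable and competes with chaos \cite{ssa}.

The chapter of Zecchina and Perrupato \cite{zp} closes with a description of this competition, taken from Badalotti et al.\ \cite{bad}. Three regimes are identified: i) for $J_D\lesssim0.1$ fixed points are conjectured to be hard to find; ii) above this value, efficient algorithms find them in rare dense regions; iii) for $J_D\gtrsim0.8$ the naive dynamics finds them as well. For a dendritic variant, dynamical mean-field theory and simulations place the last threshold near $1$ \cite{sz}. These findings are not theorems. To our knowledge, the law governing the relaxation in the third regime has not been determined.

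The aim of this paper is to establish that regime for large constant $J_D$, from every initial configuration, and to compute its relaxation exponent. One might expect exponential relaxation once $J_D$ is well above threshold. We prove instead that the decay is a power law, with an exponent that does not depend on $J_D$. The phenomenon recalls the marginal stability of quenches in the symmetric Sherrington--Kirkpatrick model, which has been studied numerically and by physical arguments \cite{par03,east,mw,erba}. Here it occurs with no energy function and no reaction term.

In section \ref{sec:model} we state the results. In section \ref{sec:conv} we prove convergence. In section \ref{sec:single} we reduce the network to a single neuron, and in section \ref{sec:decay} we derive the exponent.

\section{The Asymmetric Hopfield Model}\label{sec:model}

We write $\kappa=J_D>0$ and consider the dynamics
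\begin{equation}\label{dyn}
s_i^{t+1}=\sign\big(\kappa s_i^t+h_i(s^t)\big),\qquad h_i(s)=\sum_{j\ne i}J_{ij}s_j .
\end{equation}
The $J_{ij}$, $i\ne j$, are independent. They are either \emph{binary}, equal to $\pm1/\sqrt N$ with equal probability as in \cite{zp}, or \emph{Gaussian}, with law $\mathcal N(0,1/N)$. The \emph{stability} of neuron $i$ is $\kappa+s_ih_i(s)$. A neuron is unstable if its stability is negative, and \eqref{dyn} flips exactly the unstable neurons. More generally, a \emph{relaxation} flips at each step an arbitrary nonempty set of unstable neurons, until none is left. Let
\[
\beta(n)=\sqrt{(n/N)\log(eN/n)},\qquad 1\le n\le N .
\]

\begin{theorem}\label{th1}
There are absolute constants $C_0,\kappa_0$ such that, for both ensembles, the following statements hold with probability $1-O(1/N)$, simultaneously for all $\kappa$, all configurations $s$ and all relaxations from $s$.

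i) Let $1\le m\le N/2$ and $C_0\beta(2m)\le\theta\le2\kappa$. If at most $m$ neurons of $s$ have stability below $\theta$, a fixed point is reached after at most $2m$ flips.

ii) If $\kappa\ge\kappa_0$, a fixed point is reached after at most $C_0N/\kappa^2$ flips. In particular there are no limit cycles.
\end{theorem}

For comparison, the usual criterion of diagonal dominance, $\kappa>\sum_j|J_{ij}|$, requires $\kappa$ of order $\sqrt N$. Part i) applies at every $\kappa>0$. It says that a configuration with a positive margin at all but a few neurons is completed to a nearby exact fixed point by the naive dynamics itself.

Our main result concerns the \emph{activity} $\varepsilon_t$, the fraction of neurons with $s_i^{t+1}\ne s_i^t$ under \eqref{dyn}.

\begin{theorem}\label{th2}
There are absolute constants $\kappa_1$ and $a>0$ with the following property. For $\kappa\ge\kappa_1$ and $0<\gamma<1$ there are $t_0$ and $K$ such that, for any $s^0$ independent of $J$, the inequalities
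\begin{equation}\label{law}
\varepsilon_t\ge t^{-2-\gamma},\qquad \frac1t\sum_{u=t}^{2t}\varepsilon_u\le K\,\frac{\log t}{t^{2}}
\end{equation}
hold with probability tending to one as $N\to\infty$: i) for Gaussian couplings, simultaneously for all $t_0\le t\le N^a$; ii) for binary couplings, for each fixed $t\ge t_0$.
\end{theorem}

The exponent has a simple heuristic origin. Each flip adds $4/N$ to the variance of the field increments. If we use the number of flips as a clock, the stabilities diffuse, and the flux through the barrier at zero stability is constant by construction. However, the fields are inspected only once per step. This displaces the barrier by an amount of order $\sqrt{\varepsilon_t}$, as in the continuity correction for discretely monitored diffusions \cite{bgk}. A constant flux forces the displacement to vanish linearly in the remaining clock time $R$. Hence $dR/dt\propto-R^2$ and $\varepsilon_t\propto t^{-2}$. The proof must also control the memory created by neurons that flip more than once.

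\subsubsection*{Notation and tools}

We denote by $C,c$ positive constants that may change from line to line. They are absolute unless stated otherwise. We write $L(R)=\log^C(1/R)$, $p_r$ for the density of $\mathcal N(0,r)$, and $\Phi$ for the standard normal distribution function. We use four classical results.
\begin{itemize}
\item \emph{Pitt} \cite{pitt}. Increasing functions of a Gaussian vector with nonnegative covariances are nonnegatively correlated.
\item \emph{Pr\'ekopa} \cite{prek}. For a Gaussian vector $Y$, the function $b\mapsto\PP(Y_u\ge b_u\ \forall u)$ is log-concave.
\item \emph{Slepian--Kahane} \cite{kah}. For a centered Gaussian vector $X$, lowering covariances $\Cov(X_u,X_r)$ for which $\partial_u\partial_rF\ge0$ as a distribution does not increase $\EE F(X)$.
\item \emph{Dudley} \cite{ver}. If $\EE e^{\lambda(Z_u-Z_r)}\le e^{\lambda^2|\tau_u-\tau_r|/2}$ for all $\lambda$, with the $\tau_u$ in an interval of length $R$, then $\PP(\max_{u,r}|Z_u-Z_r|>y)\le Ce^{-cy^2/R}$.
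\end{itemize}

\section{From Self-Coupling to Convergence}\label{sec:conv}

A \emph{path} of length $n$ is a sequence of $n$ single flips. An \emph{excursion} of size $\theta$ is a neuron $i$ together with a segment of the path over which $h_i$ changes by more than $\theta$. Excursions are \emph{disjoint} if the segments attached to the same neuron share no flip. We count them by a dyadic union bound, in the spirit of de la Vega's argument for random tournaments \cite{vega}.

\begin{lemma}\label{path}
With probability $1-O(1/N)$, for every path of length $n\le N$ and every $\theta\ge C_1\beta(n)$, there are at most $C_1^2\,n\beta(n)^2/\theta^2$ disjoint excursions of size $\theta$.
\end{lemma}

\begin{proof}
Let $x,y\in\{0,\pm1\}^N$ have $m$ and $m'$ nonzero entries, with $m,m'\le k$. Then $x\cdot Jy$ is sub-Gaussian with variance proxy $mm'/N$, and there are at most $(2eN/k)^{2k}$ such pairs. With probability $1-O(1/N)$ we therefore have, for all $k,x,y$,
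\begin{equation}\label{bil}
|x\cdot Jy|\le C\sqrt{mm'}\,\beta(k).
\end{equation}
If a segment of $\ell$ flips changes $m\le\ell$ fields by more than $\theta'$, then \eqref{bil} gives
\begin{equation}\label{seg}
m\le C\ell\,\beta(\ell)^2/\theta'^2 .
\end{equation}
When the right side is less than $\ell$, the restriction $m\le\ell$ is automatic, since otherwise we could select $\ell$ of the fields.

Every segment is a disjoint union of dyadic segments, at most two of each length $\ell=2^j\le n$. Put $z=\ell/n$ and $\theta_\ell=z^{1/4}\theta/13$, so that $2\sum_\ell\theta_\ell<\theta$. Each excursion then contains a dyadic segment, of some length $\ell$, over which its field changes by more than $\theta_\ell$. Disjoint excursions give distinct pairs of a neuron and a dyadic segment.

Since $\beta(\ell)^2\le z(1+\log(1/z))\beta(n)^2$, the bound \eqref{seg} with $\theta'=\theta_\ell$ is at most $C\ell z^{1/4}\beta(n)^2/\theta^2$. This is less than $\ell$ if $C_1$ is large. There are at most $n/\ell$ dyadic segments of length $\ell$, and summing over $\ell$ concludes the proof.
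\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}]
Order the flips within each step arbitrarily. Suppose that their total number exceeds $2m$, and consider the step at which this first happens. All flips up to and including this step were decided at configurations lying on a path of length at most $2m$.

Between the decisions for two consecutive flips of neuron $i$, the field $h_i$ changes by more than $2\kappa\ge\theta$. Before its first flip, $h_i$ changes by more than $\theta$, unless $i$ is one of the $m$ exceptional neurons. The number of these flips is thus at most $m+2mC_1^2\beta(2m)^2/\theta^2$. For $C_0\ge2C_1$ this is at most $2m$, a contradiction.

For ii), \eqref{bil} with $k=N$ shows that every configuration has at most $CN/\kappa^2$ neurons with $|h_i|>\kappa/2$. Apply i) with $\theta=\kappa/2$.
\end{proof}

\section{From the Network to a Single Neuron}\label{sec:single}

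From now on $s^t$ follows \eqref{dyn}, and $\kappa$ is large. The law of $J$ is invariant under $J_{ij}\to\xi_i\xi_jJ_{ij}$ for signs $\xi_i$, so we may take $s^0$ uniformly random. Let $F_t$ be the set of neurons flipping at step $t$, that is between times $t$ and $t+1$. We write $|A|$ for the \emph{fraction} of neurons in a set $A$, and $d_{ut}$ for the normalized Hamming distance between $s^u$ and $s^t$. Define
\[
k_t=4\varepsilon_t,\qquad \tau_t=\sum_{u<t}k_u,\qquad \tau_*=e^{-\kappa^2/8},\qquad n(v)=\min\{t:k_t\le v\}.
\]
Taking $\kappa$ large makes $\tau_*$ as small as we wish.

The rows of $J$ are independent. Hence $k_0\to4\Phi(-\kappa)$, and the fraction of neurons with initial stability below $\kappa/2$ tends to $\Phi(-\kappa/2)$. By Theorem \ref{th1} i), with high probability
\begin{equation}\label{A}
\tau_\infty\le\tau_*,\qquad k_0\ge\tau_*^5 .
\end{equation}
Lemma \ref{path} with $\theta=2\kappa$ gives a second property. Let $R=\tau_t-\tau_u$. Among the flips at steps $u,\dots,t$,
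\begin{equation}\label{B}
\text{at most $NR^2\log(1/R)$ are not the first of their neuron in this interval.}
\end{equation}
In particular,
\begin{equation}\label{ham}
R-8R^2\log(1/R)\le4d_{ut}\le R .
\end{equation}

\subsubsection*{The effective process}

Let $M$ be a large absolute constant. We introduce a lower cutoff $v_*$ on the activity. For Gaussian couplings $v_*=N^{-1/(3M)}$, and for binary couplings $v_*$ is an arbitrarily small fixed number. Put $T=\lceil1/v_*\rceil$ and $\zeta=v_*^M$. By \eqref{A}, $n(v_*)\le T$.

Given the trajectory of the network, take independent standard Gaussians $G_j$ and an independent uniform sign $\sigma^0$. For $t\le T$ define
\[
g^t=\frac1{\sqrt N}\sum_jG_js_j^t,\qquad \sigma^{t+1}=\sign(\kappa\sigma^t+g^t),\qquad x^t=g^t+\kappa .
\]
The symbols $\PP,\EE$ refer to this process, with the trajectory held fixed. The covariance of $g$ is the overlap matrix $Q_{ut}=1-2d_{ut}$, so $\Var(g^t-g^u)=4d_{ut}$. The next lemma is a finite-size form of dynamical mean-field theory. Its proof is a change of measure of the kind used in \cite{bag,ms}.

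\begin{lemma}\label{dmft}
Consider, for each interval of steps in $[0,T]$, the following events: at least one flip; at least two flips; exactly one flip, at a prescribed step. With high probability, the fraction of neurons realizing each event is within $\zeta$ of its probability under $\PP$.
\end{lemma}

\begin{proof}
Fix an array $S$ of histories $S_i=(s_i^t)_{t\le T+1}$, with overlap matrix $Q$. The probability that the trajectory equals $S$ is $\prod_iq_i$. Here $2q_i$ is the probability that the fields $(h_i(s^t))_{t\le T}$ produce the flips of $S_i$. The law of $\sigma$ depends only on $Q$, and we call it $\PP_Q$.

For Gaussian couplings, these fields have law $\mathcal N(0,Q-y_iy_i^\top/N)$, with $y_i=(s_i^t)_{t\le T}$. Let $\ell_i=y_i^\top Q^+y_i/N$, where $Q^+$ is the pseudo-inverse. Then $\sum_i\ell_i\le T+1$. If $\ell_i\le1/2$, the density of the fields with respect to $\mathcal N(0,Q)$ is at most $(1-\ell_i)^{-1/2}\le e^{\ell_i}$. Thus $q_i\le e^{\ell_i}\PP_Q(S_i)$. For the remaining neurons, at most $2T+2$ in number, use $q_i\le1$.

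There are at most $e^{CT^2\log N}$ choices for $Q$, for the remaining neurons and their histories, and for the event. For each choice, we sum over the other histories and apply Hoeffding's inequality to independent samples from $\PP_Q$. The failure probability is at most $\exp(CT^2\log N-cN\zeta^2)$. This tends to zero, since $\zeta=N^{-1/3}$ and $T\le2N^{1/12}$.

For binary couplings, $T$ and $\zeta$ are fixed. The multivariate central limit theorem gives $q_i\le\PP_Q(S_i)+o(1)$ uniformly in $S$, because each $g^t$ has variance one and so does not charge $\pm\kappa$. The weights $\PP_Q+o(1)$ can be normalized at a total cost $e^{o(N)}$. The same summation gives a failure probability $e^{o(N)-cN\zeta^2}$.
\end{proof}

The rest of the argument applies to any trajectory satisfying \eqref{A}, \eqref{B} and the conclusion of Lemma \ref{dmft}. Let $I_u$ and $I_u'$ indicate a flip of $\sigma$ at step $u$ from $+$ to $-$ and from $-$ to $+$, respectively. By symmetry,
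\begin{equation}\label{flux}
|8\EE I_u-k_u|\le4\zeta,\qquad \EE I_u'=\EE I_u .
\end{equation}

\subsubsection*{Neurons near the barrier}

Let $A_*$ be the set of neurons that do not flip up to time $T$, and put
\[
W=\frac1{\sqrt N}\sum_{j\in A_*}G_js_j^0,\qquad \omega=\Var W=|A_*|\ge1-\tau_* .
\]
Then $\Cov(W,g^t)=\omega$ for all $t$, so $W$ is independent of the variables $g^t-W$.

\begin{lemma}\label{bar}
Let $1\le t\le T$ and $k_{t-1}>0$.

i) $\PP(\text{the first flip of $\sigma$ occurs at step }t)\ge k_{t-1}^{C}$.

ii) For $0\le x\le1$, $\ \EE\big[W_+e^{W^2/4}\mid\sigma^t=1,\ x^t=x\big]\le1$.
\end{lemma}

\begin{proof}
For $u<t$ write $R_u=\tau_t-\tau_u$ and $Y_u=g^u-g^t$, and let $\bar g=g^t-W$. Then $\Var\bar g\le\tau_*$ and
\[
\Cov(Y_u,Y_r)=2(d_{ut}+d_{rt}-d_{ur})\in[0,4d_{ut}],\qquad \Cov(\bar g,Y_u)=-2d_{ut}.
\]
Group the times into blocks $U_j=\{u:r_j/2<R_u\le r_j\}$, where $r_j=2^{-j}$. We consider only nonempty blocks, for which $k_{t-1}\le r_j\le2\tau_*$.

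By \eqref{ham}, all covariances within $U_j$ are at least $r_j/4$. Regress the block on one of its members. The coefficients lie in $[1/4,1]$, and by Dudley's bound the maximum of the residuals is at most $C\sqrt{r_j}$ with probability at least $1/2$. Making the chosen member large, we obtain
\begin{equation}\label{block}
\PP\big(Y_u\ge2\sqrt{r_j}\ \ \forall u\in U_j\big)\ge c .
\end{equation}

Let $E$ be any event $\{Y_u\ge b_u\ \forall u\in U\}$, where $U$ is a union of blocks and $b_u\le\sqrt{R_u}$. We claim that
\begin{equation}\label{cond}
\PP(|\bar g|>1\mid E)\le Ce^{-c/\tau_*},\qquad \PP\big(\max_{U_j}Y_u>1\mid E\big)\le Ce^{-c/r_j}\quad\text{for all }j .
\end{equation}
The function $f(b)=\log\PP(E)$ is finite, concave and nonincreasing. Hence there is a vector $\pi\ge0$ with $f(b+y)\le f(b)-\pi\cdot y$ for all $y$. Take $y=\sqrt{r_j}\,\one_{U_j}$. Pitt's theorem and \eqref{block} give $f(b+y)\ge f(b)-C$. Therefore $\sum_{U_j}\pi_u\le C/\sqrt{r_j}$, and $\sum_U\pi_uR_u\le C\sqrt{\tau_*}$.

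For a centered $Z$ jointly Gaussian with $Y$, put $y_u=\Cov(Z,Y_u)$. Then
\[
\EE[e^Z\mid E]=e^{\frac12\Var Z+f(b-y)-f(b)}\le e^{\frac12\Var Z+\pi\cdot y}.
\]
So, given $E$, the variable $Z-\pi\cdot y$ is sub-Gaussian with variance proxy $\Var Z$. The shift $\pi\cdot y$ is linear in $Z$, and $|\pi\cdot y|\le C\sqrt{\tau_*}\le1/2$ for $Z=\bar g$ and for $Z=Y_u$. Dudley's bound now gives \eqref{cond}.

For i), take all blocks and $b_u=\sqrt{R_u}$. By \eqref{block} and Pitt's theorem, $\PP(E)\ge k_{t-1}^C$. The first flip occurs at step $t$ if $\sigma^0=1$, $E$ holds and $-\sqrt{k_{t-1}}\le x^t<0$. When $|\bar g|\le1$, the independent variable $W$ fulfils the last condition with probability at least $ce^{-\kappa^2}\sqrt{k_{t-1}}$. Since $e^{-\kappa^2}=\tau_*^8\ge k_{t-1}^8$, i) follows from \eqref{cond}.

For ii), let $\mathcal S$ be the event, depending on $(\sigma^0,Y)$, that $\sigma^t=1$ when $x^u=x+Y_u$. Let $E$ impose $Y_u\ge-x$ on all blocks, and let $E_j$ impose it on the blocks of index larger than $j$. Then $\mathcal S\supset E\cap\{\sigma^0=1\}$. If $\mathcal S$ holds and $E$ fails, the field exceeds $\kappa$ at some time after the last violation. Thus
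\[
\mathcal S\subset E\cup\bigcup_j\big(E_j\cap\{\max\nolimits_{U_j}Y_u>1\}\big).
\]
Pitt's theorem and \eqref{block} give $\PP(E_j)\le r_j^{-C}\PP(E)$. By \eqref{cond},
\[
\PP(\mathcal S,|\bar g|>1)\le Ce^{-c/\tau_*}\PP(E),\qquad \PP(\mathcal S,|\bar g|\le1)\ge\PP(E)/4 .
\]
Given $x^t=x$ we have $W=x-\kappa-\bar g$, and the law of $(\sigma^0,Y,\bar g)$ is reweighted by $p_\omega(W)$. The function $W_+e^{W^2/4}p_\omega(W)$ is bounded and vanishes when $|\bar g|\le1$. In that case $p_\omega(W)\ge c\tau_*^8$. The expectation in ii) is therefore at most $C\tau_*^{-8}e^{-c/\tau_*}\le1$.
\end{proof}

\subsubsection*{Memory effects}

Given a final time $n\le T$, write $R_u=\tau_n-\tau_u$. We call $n$ \emph{regular} if
\[
k_u>v_*\quad\text{and}\quad k_u\ge R_u^5\qquad\text{for all }u<n .
\]
Any time preceding a regular time is regular. We will show that all $n\le n(v_*)$ are regular. We often use two summation rules for $f\ge0$:
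\begin{equation}\label{sum}
\sum_{u<n}k_uf(R_u)\le\int_0^{\tau_n}f(R)\,dR,\qquad \sum_{u<n}f(R_u)\le\max_{u<n}R_u^{-5}f(R_u).
\end{equation}
The first holds for decreasing $f$, and the second for regular $n$.

Let $\mathcal F_u$ be generated by $\sigma^0,g^0,\dots,g^u$. Given $\mathcal F_u$, the increment $g^n-g^u$ is Gaussian, with a random mean $D_u$ and a deterministic variance $V_u$.

\begin{lemma}\label{mem}
If $n$ is regular and $u<n$, then
\[
\Var D_u\le R_u^2L(R_u),\qquad R_u/2\le R_u-R_u^2L(R_u)\le V_u\le R_u .
\]
\end{lemma}

\begin{proof}
Use the normalized scalar product on $\mathbb R^N$, and let $\Delta_r=s^{r+1}-s^r$. Then $\Var D_u$ is the squared norm of the projection of $s^n-s^u$ on the span of $s^0,\Delta_0,\dots,\Delta_{u-1}$.

For $r<u$, let $A_r$ be the set of neurons whose only flip before time $u$ is at step $r$. Under $\PP$, a first flip at step $r$ has probability at least $R_r^C$. For $r\ge1$ this follows from Lemma \ref{bar} and $k_{r-1}\ge R_r^5$. For $r=0$ it follows from $\Phi(-\kappa)\ge\tau_*^5$. Two flips in steps $r,\dots,n-1$ require the field to change by $2\kappa$, which has probability at most $Ce^{-c/R_r}$. Let $\Sigma$ be the support of $s^n-s^u$. For $M$ large, Lemma \ref{dmft} gives
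\[
|A_r|\ge R_r^C,\qquad |F_r\cap\Sigma|\le\min\big(R_u,\ Ce^{-c/R_r}+\zeta\big).
\]

A vector $f=\alpha s^0+\sum_r\alpha_r\Delta_r$ equals $\alpha s^0$ on $A_*$ and $(\alpha-2\alpha_r)s^0$ on $A_r$. Hence $\|f\|^2\ge c(\alpha^2+\sum_r|A_r|\alpha_r^2)$. Moreover
\[
|\langle f,s^n-s^u\rangle|\le|\alpha|R_u+4\sum_r|\alpha_r|\,|F_r\cap\Sigma| .
\]
By the Cauchy--Schwarz inequality,
\[
\Var D_u\le CR_u^2+C\sum_{r<u}|F_r\cap\Sigma|^2R_r^{-C}.
\]
By \eqref{sum}, the terms with $R_r\ge\log^{-2}(1/R_u)$ contribute at most $R_u^2L(R_u)$. For the other terms $e^{-c/R_r}\le R_u^2$. They contribute at most
\[
CR_u^2\sum_re^{-c/R_r}R_r^{-C}+CT\zeta^2v_*^{-C}\le CR_u^2 .
\]
Finally $V_u=4d_{un}-\Var D_u$, and we apply \eqref{ham}.
\end{proof}

\subsubsection*{The distribution of stabilities}

Define $\rho_n(x)\,dx=8\PP(\sigma^n=1,\ x^n\in dx)$. We have $\one_{\sigma^n=1}=\one_{\sigma^0=1}-\sum_{u<n}I_u+\sum_{u<n}I_u'$. For regular $n$, conditioning each term on $\mathcal F_u$ gives the exact identity
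\begin{align}
\rho_n(x)&=\Psi(x)-8\sum_{u<n}\EE\big[I_u\,p_{V_u}(x-x^u-D_u)\big],\label{rho}\\
\Psi(x)&=4p_1(x-\kappa)+8\sum_{u<n}\EE\big[I'_u\,p_{V_u}(x-x^u-D_u)\big].\nonumber
\end{align}

\begin{lemma}\label{dens}
Let $v\ge v_*$, and suppose that $n=n(v)\ge1$ is regular. Then $\|\Psi\|_1\le C$, and $|\Psi|,|\Psi''|\le C$ on $[-1,1]$. Moreover,
\[
\rho_n(x)\le C\sqrt{v\log(1/v)}\qquad\text{for }x\le0 .
\]
\end{lemma}

\begin{proof}
We have $\sum_u\EE I_u'\le1$, and $x^u>2\kappa$ when $I_u'=1$. If $D_u\ge-1$ and $|x|\le1$, the argument of $p_{V_u}$ is below $-1$, where $p_{V_u}$ and $p_{V_u}''$ are uniformly bounded. The events $D_u<-1$ contribute at most $C\sum_uR_u^{-3/2}e^{-1/(2R_u)}\le C$, by \eqref{sum}.

Given $\mathcal F_{n-1}$, the sign $\sigma^n$ is known and $x^n$ is Gaussian with variance $V\ge k_{n-1}/2>v/2$. The density of such a variable at any $x\le0$ is at most
\[
CV^{-1/2}\big(\sqrt{\log(1/v)}\,\PP(x^n<0\mid\mathcal F_{n-1})+v\big).
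\]
This follows from Mills' ratio when the mean is at most $\sqrt{2V\log(1/v)}$, and is immediate otherwise. Now average over $\{\sigma^n=1\}$ and use $8\EE I_n\le2v$.
\end{proof}

\section{The Decay of the Activity}\label{sec:decay}

\subsubsection*{A quiet network does not revive}

\begin{proposition}\label{up}
All times $n\le n(v_*)$ are regular. For $v_*\le v<k_0$,
\begin{equation}\label{rem}
\tau_{T+1}-\tau_{n(v)}\le\sqrt{v\log(1/v)} .
\end{equation}
\end{proposition}

\begin{proof}
We first prove \eqref{rem} assuming that $t=n(v)$ is regular. Put $\delta=\sqrt{v\log(1/v)}$. We may assume $\delta<\tau_*$.

\emph{Step 1: the density near the barrier.} Let $m(r)=(p_r*\rho_t)(0)$. We show that
\begin{equation}\label{m}
m(r)\le C\delta+\sqrt{2r/\pi}-c\,r/\sqrt{\tau_*},\qquad 0<r\le2\tau_* .
\end{equation}
We estimate $m(r)-\rho_t(0)$ from \eqref{rho} with $n=t$. By Lemma \ref{dens}, $\Psi$ contributes at most $Cr$.

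The function $p_V-p_{V+r}$ has a nonnegative Fourier transform. It is therefore bounded by its value $\chi(V)$ at the origin, and step $u$ contributes at most $(k_u+4\zeta)\chi(V_u)$. The function $\chi$ is decreasing, with $|\chi'(R)|\le CrR^{-5/2}$. Lemma \ref{mem} gives $\chi(V_u)\le\chi(R_u)+rR_u^{-1/2}L(R_u)$. By \eqref{sum},
\[
m(r)-\rho_t(0)\le Cr+v_*+\int_0^{\tau_t}\chi
=Cr+v_*+\sqrt{2/\pi}\,\big(\sqrt r+\sqrt{\tau_t}-\sqrt{\tau_t+r}\big).
\]
Since $\rho_t(0)\le C\delta$ and $\tau_t\le\tau_*$ is small, \eqref{m} follows.

\emph{Step 2: comparison with continuous inspection.} Suppose that \eqref{rem} fails. Let $t'\le T$ be the last time with $\tau_{t'}-\tau_t\le\delta$. Steps $t,\dots,t'$ contain more than $N\delta/4$ flips. By \eqref{B} and Lemma \ref{dmft},
\begin{equation}\label{many}
\delta-4\delta^2\log(1/\delta)-4\zeta\le8\PP\big(\sigma^t=1,\ \min_{t\le u\le t'}x^u<0\big).
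\end{equation}
Let $\xi$ be an independent Brownian bridge of duration $4\omega$. For $t<u\le t'$, replace $g^u$ by
\[
\hat g^u=g^t-\frac{r_u}{2\omega}W+\xi_{r_u},\qquad r_u=\tau_u-\tau_t .
\]
For $l\le t$ we have $\Cov(\hat g^u,g^l)=Q_{tl}-r_u/2\le Q_{ul}$. Also $\Cov(\hat g^u,\hat g^{u'})=1-|r_u-r_{u'}|/2\le Q_{uu'}$, with equality for $u=u'$.

The indicator of $\sigma^t=1$ is increasing in $g^0,\dots,g^{t-1}$. Apply the Slepian--Kahane inequality to $\one_{\sigma^t=1}\prod_{u=t}^{t'}\one_{x^u\ge0}$. It shows that the replacement can only increase the probability in \eqref{many}.

On $[0,\delta]$ the bridge has density at most $1+\delta$ with respect to Brownian motion. By the reflection principle, the right side of \eqref{many} is at most
\begin{equation}\label{refl}
(1+\delta)\,8\EE\big[\one_{\sigma^t=1}\,q(x^t-\delta W_+)\big],\qquad q(x)=\min\big(1,2\Phi(-x/\sqrt\delta)\big).
\end{equation}

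\emph{Step 3: the flux is too small.} We bound $8\EE[\cdots]$ in \eqref{refl}. The region $x^t<0$ contributes at most $2v\le2\delta^2$. For $x\ge0$,
\[
q(x-\delta W_+)-q(x)\le C\delta\,W_+e^{W^2/4}\,p_{2\delta}(x),
\]
because $(x-z)^2\ge x^2/2-z^2$. We use Lemma \ref{bar} ii) for $x^t\le1$, and $p_{2\delta}(x^t)\le C\delta$ for $x^t>1$. This difference then contributes at most $C\delta\,m(2\delta)+C\delta^2\le C\delta^{3/2}$.

Finally, decomposing a Brownian path at its last zero gives
\[
q(x)=\int_0^\delta p_r(x)\sqrt{\frac2{\pi(\delta-r)}}\,dr,\qquad x\ge0 .
\]
By \eqref{m}, the term $q(x^t)$ contributes at most
\[
\int_0^\delta m(r)\sqrt{\frac2{\pi(\delta-r)}}\,dr\le\delta+C\delta^{3/2}-c\,\delta^{3/2}/\sqrt{\tau_*}.
\]
The leading term $\delta$ cancels in \eqref{many}, leaving $c/\sqrt{\tau_*}\le C$. This is false for large $\kappa$, so \eqref{rem} holds.

\emph{Step 4: regularity.} We prove by induction on $u<n(v_*)$ that $\tau_{T+1}-\tau_u\le k_u^{1/5}$. If $k_u\ge k_0$, this follows from \eqref{A}. Otherwise $1\le n(k_u)\le u$, and $n(k_u)$ is regular by the induction hypothesis. Then \eqref{rem} gives $\tau_{T+1}-\tau_u\le\sqrt{k_u\log(1/k_u)}\le k_u^{1/5}$.
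\end{proof}

\subsubsection*{The activity cannot drop abruptly}

From here on, constants may depend on $\kappa$. The \emph{overshoot} of a flip is $z=-x^u$. Its distribution is described by the measure $\mu_u(dz)=8\PP(I_u=1,\ -x^u\in dz)$.

\begin{lemma}\label{ratio}
For $u<n(v_*)$ we have $k_{u+1}\ge ck_u$ and $\int z^2d\mu_u\le Ck_u^2$. If also $u\ge1$, then $\mu_{u+1}([\sqrt{k_u},2\sqrt{k_u}])\ge ck_u$.
\end{lemma}

\begin{proof}
Lemmas \ref{dmft} and \ref{bar} give $k_{u+1}\ge k_u^C$, with an absolute exponent. Together with \eqref{A}, this settles $u=0$.

For $u\ge1$, apply Lemma \ref{mem} to the single steps $u-1$ and $u$. Their conditional means are at most $\sqrt{k_{u-1}}$ and $\sqrt{k_u}$ in absolute value, outside an event of probability
\[
\exp(-k_{u-1}^{-1/2})+\exp(-k_u^{-1/2})\le k_u^5 .
\]
This event is negligible in the estimates below; for the second moment, use the Cauchy--Schwarz inequality.

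If $\sigma^u=1$, then $x^{u-1}\ge0$. Given $\mathcal F_{u-1}$, the variable $x^u$ is then Gaussian with variance $V\in[k_{u-1}/2,k_{u-1}]$ and mean at least $-\sqrt{2V}$. Any such Gaussian variable $X$ satisfies, for $\ell>0$,
\[
\EE X_-^2\le CV\,\PP(X<0),\qquad \PP(0\le X\le\ell)\ge c\min(1,\ell/\sqrt V)\,\PP(X<0).
\]
Take $\ell=\sqrt{k_u}$. From $\sigma^u=1$ and $0\le x^u\le\ell$, the next step lands in $[-2\ell,-\ell]$ with probability at least $c$. Thus
\[
k_{u+1}+4\zeta\ge\mu_{u+1}([\ell,2\ell])\ge ck_u\min\big(1,\sqrt{k_u/k_{u-1}}\big).
\]
The ratios $\theta_u=k_{u+1}/k_u$ obey $\theta_u\ge c\min(1,\sqrt{\theta_{u-1}})$. By induction they are all at least $\min(c^2,\theta_0)$. This proves the first and third claims. The second follows from $\int z^2d\mu_u\le Ck_{u-1}k_u$.
\end{proof}

\subsubsection*{The relaxation is slow}

\begin{proposition}\label{low}
For every $0<\gamma<1/2$ there is $v_0=v_0(\kappa,\gamma)>0$ such that $n(v)\ge v^{-1/2+\gamma}$ for $v_*\le v\le v_0$.
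\end{proposition}

\begin{proof}
Constants may now depend on $\gamma$ as well. Let $n=n(v)$, $R_u=\tau_n-\tau_u$ and $\eta_u=k_u/R_u\le1$. Thus $\eta_u$ is the share of the remaining flips that occur at step $u$, and we must show that it is small. By Lemma \ref{ratio}, $R_u\le CR_{u+1}$ for $u\le n-2$, and $R_{n-1}\le Cv$.

\emph{Step 1: a sum rule.} Fix $w,w'$ with $\sqrt v\le w'<w<\sqrt{k_0}$. Define
\[
\mathcal Lf=\frac{f(w')-f(0)}{w'}-\frac{f(w)-f(0)}{w},\qquad H(R,z)=\mathcal L\,[\,p_R(\cdot-z)\,].
\]
With supremum norms on $[0,w]$, we have $|\mathcal Lf|\le\min(w\|f''\|,\,2\|f'\|,\,4\|f\|/w')$. Therefore $\partial_RH=\frac12\partial_z^2H$ and, for $j=0,1,2$,
\begin{equation}\label{H}
|\partial_z^jH|\le CR^{-(j+2)/2}\min\big(1,\ w/\sqrt R,\ \sqrt R/w'\big).
\end{equation}
For $w'^2\le R\le w^2$, let $H_0(R,z)=zp_R(z)/R$, which is the derivative of $p_R(\cdot-z)$ at the origin. For other $R$, let $H_0=0$. In the middle range, compare the first quotient in $\mathcal L$ with this derivative and bound the second by $2\|f\|/w$. Together with \eqref{H}, this gives for all $R$
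\begin{equation}\label{H1}
|\partial_z^j(H-H_0)|\le CR^{-(j+2)/2}\,\Omega(R),\qquad
\Omega(R)=\sum_{y\in\{w,w'\}}\min\Big(\frac y{\sqrt R},\frac{\sqrt R}y\Big).
\end{equation}
Since $H_0$ is odd in $z$, it follows that $|\partial_RH(R,0)|\le CR^{-2}\Omega(R)$.

Apply $\mathcal L$ to $x\mapsto\rho_n(-x)$ in \eqref{rho}. Lemma \ref{dens} yields
\[
\Big|8\sum_{u<n}\EE\big[I_uH(V_u,-x^u-D_u)\big]\Big|\le C\mathcal E,\qquad
\mathcal E=wL(w)+\frac{\sqrt{v\log(1/v)}}{w'} .
\]
We next remove the memory terms. The variable $D_u$ is Gaussian, and $\log(1/k_u)\le5\log(1/R_u)$. Hence Lemma \ref{mem} gives $\EE[I_u|D_u|]\le Ck_uR_uL(R_u)$. By \eqref{H} and \eqref{sum}, replacing $D_u$ by $0$ and $V_u$ by $R_u$ costs at most
\[
C\sum_uk_uR_u^{-1/2}L(R_u)\min(1,w/\sqrt{R_u})\le C\mathcal E .
\]

Now consider the contribution at zero overshoot. We have $\int_0^\infty(p_R(x)-p_R(0))\,dR=-|x|$, so $\int_0^\infty H(R,0)\,dR=0$. The part of this integral beyond $\tau_n\ge k_0$ is $O(w)$. The sum $\sum_uk_uH(R_u,0)$ is a Riemann sum for the remaining part. Its error is at most $C\eta_u^2\Omega(R_u)$ for each $u\le n-2$, and at most $C\sqrt v/w'$ for $u=n-1$. The errors in \eqref{flux} add at most $CT\zeta/v\le\mathcal E$. We conclude that
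\begin{equation}\label{rule}
\sum_{u<n}\int\big[H(R_u,z)-H(R_u,0)\big]\,d\mu_u(z)\le C\sum_{u<n}\eta_u^2\,\Omega(R_u)+C\mathcal E .
\end{equation}

\emph{Step 2: two inequalities between scales.} Let $w_j=2^{-j}$, and define
\[
B_j=\sum_{u:\ w_{j+1}^2<R_u\le w_j^2}\eta_u^{3/2},\qquad \bar B_j=\sum_l2^{-|l-j|}B_l .
\]
Over one scale, $\sum\eta_u\le4$ and $\sum\eta_u^2\le B_j^{4/3}$. In particular $B_j\le4$. Let $j_0$ be the least index with $w_j^2<k_0$, and $j_1$ the greatest with $w_j\ge\sqrt v\log(1/v)$. Put
\[
e_j=2^{-(1-\gamma)j}+2^{-(1-\gamma)(j_1-j)} .
\]
We claim that
\begin{align}
\sum_{i\le l<j}B_l&\le C\big(\bar B_i+\bar B_j+e_i+e_j\big),&& j_0\le i<j\le j_1,\label{I}\\
B_j&\le C\sum_l2^{-|l-j|}B_l^{4/3}+Ce_j,&& j_0\le j<j_1.\label{II}
\end{align}

For \eqref{I}, take $w=w_i$ and $w'=w_j$, so that $\mathcal E\le C(e_i+e_j)$. By \eqref{H1},
\[
H(R,z)-H(R,0)\ge H_0(R,z)-CzR^{-3/2}\Omega(R),\qquad z\ge0 .
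\]
Lemma \ref{ratio} gives $\int z\,d\mu_u\le Ck_u^{3/2}$. So \eqref{rule} bounds the sum of the nonnegative terms $\int H_0(R_u,z)\,d\mu_u$ by the right side of \eqref{I}.

Let $w'^2<R_u\le w^2$, which forces $u\ge1$. If $R_{u+1}\ge w'^2$, then Lemma \ref{ratio} and $k_u\le CR_{u+1}$ give
\[
\int H_0(R_{u+1},z)\,d\mu_{u+1}\ge c\eta_u^{3/2}.
\]
Otherwise $R_u\le Cw'^2$, and these terms sum to at most $C\bar B_j$. This proves \eqref{I}.

For \eqref{II}, take $w=w_j$ and $w'=w/2$. Now $\Omega\ge c$ in the middle range, so \eqref{H} gives $|\partial_z^2H|\le CR^{-2}\Omega(R)$ for all $R$. Taylor's formula yields
\[
H(R,z)-H(R,0)\ge z\,\frac{p_R(w/2)-p_R(w)}R-Cz^2R^{-2}\Omega(R).
\]
After integration, the last term is at most $C\eta_u^2\Omega(R_u)$. The first term is always nonnegative. If $u$ belongs to scale $j$, then $1\le u\le n-2$ and $cw^2\le R_{u+1}\le w^2$. By Lemma \ref{ratio}, step $u+1$ then contributes at least $c\eta_u^{3/2}$. Thus \eqref{rule} implies \eqref{II}.

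\emph{Step 3: iteration.} We use \eqref{I} as in the hole-filling method of elliptic regularity \cite{wid}. With $i=j_0$ and $j=j_1$, it gives $\sum_{j_0\le l<j_1}B_l\le C$. Consequently $\sum_{j_0\le l\le j_1}(\bar B_l+e_l)\le C$.

Let $A$ be a large integer. Among the first $A$ of these indices, and also among the last $A$, there is one with $\bar B_l+e_l\le C/A$. A second application of \eqref{I} gives
\[
B_l\le C/A\qquad\text{for }l\in\mathcal G=[j_0+A,\ j_1-A].
\]
Let $X=\max_{l\in\mathcal G}B_l/e_l$. Note that $e_l\le2^{(1-\gamma)|l-j|}e_j$. In \eqref{II}, use $B_l^{4/3}\le CA^{-1/3}Xe_l$ for $l\in\mathcal G$, and $B_l\le4$ elsewhere. We obtain $X\le CA^{-1/3}X+C_A$. Fixing $A$ large enough gives
\begin{equation}\label{env}
B_l\le Ce_l\qquad\text{for }l\in\mathcal G .
\end{equation}

\emph{Step 4: counting steps.} Take $j=\lfloor j_1/2\rfloor$. Then $w_j$ is of order $v^{1/4}\log^{1/2}(1/v)$, and $e_j\le Cw_j^{1-\gamma}$. Let $u_0$ be the first step with $R_{u_0}\le w_j^2$. Then $R_{u_0}\ge cw_j^2$.

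The steps with $R_{u_0}/2<R_u\le R_{u_0}$ satisfy $\sum\eta_u\ge1/2$. They lie within a bounded number of scales from $j$, so \eqref{env} gives $\sum\eta_u^{3/2}\le Cw_j^{1-\gamma}$. By H\"older's inequality,
\[
\tfrac12\le n^{1/3}\big(Cw_j^{1-\gamma}\big)^{2/3}.
\]
Hence $n\ge c\,v^{-(1-\gamma)/2}/\log(1/v)$, which exceeds $v^{-1/2+\gamma}$ for small $v$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}]
Let $t_0\le t\le v_*^{-1/3}$, with $t_0$ large. Apply Proposition \ref{low} with $v=4t^{-2-\gamma}$ and with $\gamma/10$ in place of $\gamma$. This gives $n(v)>t$, which implies the first inequality in \eqref{law}.

For the second, let $v_*\le v<k_0$. If $2^{j+1}v<k_0$, the steps with $2^jv<k_u\le2^{j+1}v$ occur at or after $n(2^{j+1}v)$. By \eqref{rem}, at most $C\sqrt{\log(1/v)/(2^jv)}$ of them precede $n(v)$. At most $2/k_0$ steps have $k_u\ge k_0/2$. Summing over $j$,
\[
n(v)\le C\sqrt{\log(1/v)/v}.
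\]
Choose $v=C't^{-2}\log t$, with $C'$ large enough that $n(v)\le t$. Since $2t\le T$, \eqref{rem} gives $\sum_{u=t}^{2t}\varepsilon_u\le K\log t/t$.

For Gaussian couplings the range of $t$ extends to $N^a$, with $a=1/(9M)$. For binary couplings $v_*$ is arbitrary, so every fixed $t\ge t_0$ is covered.
\end{proof}

\section{Conclusions}

We have shown that a constant self-coupling is enough to remove all limit cycles from a random asymmetric network. The parallel dynamics then reaches a fixed point through a power-law decay of its activity, with exponent $2$. A larger self-coupling reduces the number of flips, but it does not change this exponent.

Several questions remain open. Our constants $\kappa_0$ and $\kappa_1$ are not explicit, and we do not establish the numerical threshold $J_D\approx0.8$. The upper bound in \eqref{law} is averaged over time, and for binary couplings we have treated only the thermodynamic limit. Extrapolating \eqref{law} down to $\varepsilon_t\sim1/N$ suggests a convergence time $N^{1/2+o(1)}$ throughout the convergent phase. We leave this as a conjecture.

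\begin{thebibliography}{99}
\bibitem{hop} J.~J. Hopfield, Proc. Natl. Acad. Sci. USA 79, 2554 (1982).
\bibitem{par86} G. Parisi, Asymmetric neural networks and the process of learning, J. Phys. A 19, L675 (1986).
\bibitem{scs} H. Sompolinsky, A. Crisanti, H.~J. Sommers, Phys. Rev. Lett. 61, 259 (1988).
\bibitem{bp} U. Bastolla, G. Parisi, Attractors in fully asymmetric neural networks, arXiv:cond-mat/9708215.
\bibitem{ssa} M. Stern, H. Sompolinsky, L.~F. Abbott, Phys. Rev. E 90, 062710 (2014).
\bibitem{zp} R. Zecchina, G. Perrupato, From spin glass theory to optimization in high dimensions and modern artificial neural networks, arXiv:2611.34713.
\bibitem{bad} D. Badalotti, C. Baldassi, M. M\'ezard, M. Scardecchia, R. Zecchina, Dynamical learning in deep asymmetric recurrent neural networks, Phys. Rev. Research 8, 023281 (2026).
\bibitem{sz} M. Scardecchia, R. Zecchina, Dendritic gating and persistent activity enable local learning in recurrent neural networks, arXiv:2612.30184.
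\bibitem{par03} G. Parisi, On the statistical properties of the large time zero temperature dynamics of the SK model, Fractals 11, 161 (2003).
\bibitem{east} P.~R. Eastham, R.~A. Blythe, A.~J. Bray, M.~A. Moore, Phys. Rev. B 74, 020406 (2006).
\bibitem{mw} M. M\"uller, M. Wyart, Annu. Rev. Condens. Matter Phys. 6, 177 (2015).
\bibitem{erba} V. Erba, F. Behrens, F. Krzakala, L. Zdeborov\'a, Quenches in the Sherrington--Kirkpatrick model, arXiv:2405.04267.
\bibitem{bgk} M. Broadie, P. Glasserman, S. Kou, Math. Finance 7, 325 (1997).
\bibitem{pitt} L.~D. Pitt, Ann. Probab. 10, 496 (1982).
\bibitem{prek} A. Pr\'ekopa, Acta Sci. Math. (Szeged) 34, 335 (1973).
\bibitem{kah} J.-P. Kahane, Israel J. Math. 55, 109 (1986).
\bibitem{ver} R. Vershynin, \emph{High-Dimensional Probability}, Cambridge University Press (2018), Chapter 8.
\bibitem{vega} W. Fernandez de la Vega, J. Combin. Theory Ser. B 35, 328 (1983).
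\bibitem{bag} G. Ben Arous, A. Guionnet, Probab. Theory Related Fields 102, 455 (1995).
\bibitem{ms} O. Moynot, M. Samuelides, Probab. Theory Related Fields 123, 41 (2002).
\bibitem{wid} K.-O. Widman, Manuscripta Math. 5, 299 (1971).
\end{thebibliography}

\end{document}
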